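# Polylogarithms on a torus and the Steinberg module: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlton, Radchenko and Rudenko proved that the top-depth multiple polylogarithms of weight $n$ on a $d$-dimensional torus form the $\mathrm{GL}_d(\mathbb Q)$-module $\mathrm{St}\otimes\mathrm{St}\otimes\mathrm{Sym}^{n-d}$. They deduced that every multiple polylogarithm is a polynomial in the functions $\mathrm{Li}_{m,1,\dots,1}$. We give a short proof of both theorems in their original setting. Injectivity, the hardest part of the original proof, follows by integrating along a generic one-parameter subgroup. We also show that the only products needed in the reduction are products with logarithms of the coordinates.

## 1. Introduction

### 1.1. The theorems

Let $d\ge1$, and let $V=\mathbb Q^d$ with standard basis $e=(e_1,\dots,e_d)$. Put
$$K_N=\overline{\mathbb Q}(x_1^{1/N},\dots,x_d^{1/N}),\qquad K=\bigcup_N K_N .$$
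A *monomial* is an element $\zeta x^v\in K$, where $\zeta\in\mu_\infty$ is a root of unity and $v\in V$ is the *exponent*. Monomials are *independent* if their exponents are linearly independent.

As in [CRR], we work in the Hopf algebra $\mathcal H(K)$ of formal multiple polylogarithms [CMRR], recalled in §3. It contains elements modelled on the series
$$\mathrm{Li}_{\mathbf n}(y_1,\dots,y_k)=\sum_{0<m_1<\dots<m_k}\frac{y_1^{m_1}\cdots y_k^{m_k}}{m_1^{n_1}\cdots m_k^{n_k}},$$
of *depth* $k$ and *weight* $n_1+\dots+n_k$. A *toric polylogarithm* is such an element whose arguments are independent monomials. We allow $k=0$, which gives the constant $1$.

Toric polylogarithms generate an algebra $\mathcal H(T)$, which contains $\log x_i=\mathrm{Li}_1(x_i^{-1})-\mathrm{Li}_1(x_i)$. Let $R$ be the subalgebra, and $J$ the ideal, of $\mathcal H(T)$ generated by the $\log x_i$.

Call a basis $v=(v_1,\dots,v_d)$ of $V$ *fine* if the lattice $\Lambda$ that it spans contains $\mathbb Z^d$. A fine basis amounts to an isogeny $T'\to T=\mathbb G_m^d$ together with coordinates on $T'$. The pushforward of $\mathrm{Li}_{\mathbf n}$ along this isogeny is
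$$P_{\mathbf n}(v)=\sum_{\chi\in\mathrm{Hom}(\Lambda/\mathbb Z^d,\,\mu_\infty)}\mathrm{Li}_{\mathbf n}\big(\chi(v_1)x^{v_1},\dots,\chi(v_k)x^{v_k}\big).$$
Let $\mathcal P_n$ be the span of these elements in weight $n$, and $\mathcal P_n^{<d}$ the span of those with $k<d$. The space $\mathbb L_n(T)$ of [CRR] is the image of $\mathcal P_n$ modulo $J$. Its top-depth quotient is
$$\mathrm{gr}_d\,\mathbb L_n(T)=\mathcal P_n\big/\big(\mathcal P_n^{<d}+(J\cap\mathcal P_n)\big).$$

If $B$ is a nonsingular integer matrix, pushforward along the corresponding isogeny $T\to T$ sends $P_{\mathbf n}(v)$ to $P_{\mathbf n}(B^{-1}v)$. The action of $\mathrm{GL}(V)$ defined in [CRR, §6.1] is the one in which $B^{-1}$ acts by this pushforward.

Write $\mathrm{St}^2=\mathrm{St}\otimes\mathrm{St}$ for the tensor square of the Steinberg module (see §2). For linearly independent $v=(v_1,\dots,v_k)$ put
$$\mathrm L[v]=[v_1+\dots+v_k,\ v_2+\dots+v_k,\ \dots,\ v_k]\otimes[v_1,\dots,v_k],\qquad v^{[\mathbf n]}=\prod_i\frac{v_i^{\,n_i-1}}{(n_i-1)!}.$$
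In [CRR] both apartments are listed in reverse order, which gives the same tensor.

**Theorem A** ([CRR, Theorem 2]). *For every $n\ge0$ there is a unique isomorphism of $\mathrm{GL}(V)$-modules*
$$\mathrm{ST}\colon \mathrm{gr}_d\,\mathbb L_n(T)\xrightarrow{\ \sim\ }\mathrm{St}^2(V)\otimes\mathrm{Sym}^{n-d}V$$
*that sends $\mathrm{Li}_{\mathbf n}(x_1,\dots,x_d)$ to $\mathrm L[e]\otimes e^{[\mathbf n]}$.*

**Theorem B.** *Every toric polylogarithm of weight $n$ and depth $k$ is an $R$-linear combination of $1$ and of toric polylogarithms $\mathrm{Li}_{m,1,\dots,1}$ of weight at most $n$ and depth at most $k$.*

Theorem B contains [CRR, Theorem 1], which asserts a polynomial expression in the functions $\mathrm{Li}_{m,1,\dots,1}$. Both sides of Theorem A vanish for $n<d$, so in proving it we assume $n\ge d$.

### 1.2. Previous work and what is new

The reduction to $\mathrm{Li}_{m,1,\dots,1}$ was conjectured, and proved in depth two, by Charlton, Gangl, Radchenko and Rudenko [CGRR]. The general case and Theorem A are due to Charlton, Radchenko and Rudenko [CRR], and I know of no other proof. Later, Xu [X] refined the Milnor $K$-theory part of [CRR], and Kupers, Rudenko and Sierra [KRS1, KRS2] developed its Steinberg-module side.

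The main contribution here is the proof. It replaces each of the three parts of the original argument.

| Part | In [CRR] | Here |
|---|---|---|
| Existence of ST | Truncated coproduct, a presentation of the depth-one space, embedding in a bar complex | The differential of $\mathrm{Li}_{\mathbf n}$, and residues (§4) |
| Injectivity | Koszulity, classification of primitives modulo logarithms, cobar complexes, a double complex, induction on rank and weight | Integration in one variable, and averaging (§§5–6) |
| Surjectivity and reduction | Coxeter pairs, duality, shuffle and dihedral relations | Coning from a generic vector (Lemma 1) |

The proof also gives two small refinements that are not stated in [CRR]. The reduction in Theorem B is linear over $R$, and $\mathrm{gr}_d\,\mathbb L_n(T)$ is generated as a $\mathrm{GL}(V)$-module by the single element $\mathrm{Li}_{n-d+1,1,\dots,1}(x_1,\dots,x_d)$.

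No result of [CRR] is used, but several ideas are borrowed.

- Lemmas 2 and 3 are versions of arguments in [CRR, §§3.5, 3.9, 5.3].
- The iterated residues of §2 are the coordinates of the embedding of $\mathrm{St}^2$ in a bar complex [MPW]. Expansions related to Lemma 1, modulo products, appear as decomposition operators in [KRS1, KRS2].
- The use of pure powers $w^{n-d}$ comes from [CGRR, CRR].
- Expansion in hyperlogarithms of one variable is a standard technique; see [B, P]. Here it is applied in a generic direction, so that the constants of integration are polynomials in logarithms.

Our inputs are the basic properties of $\mathcal H$ listed in §3, the usual presentation of $\mathrm{St}$, the tame symbol, and one fact from [MM].

## 2. The Steinberg module

Let $E\subseteq V$ have dimension $k$. Inside the $\mathbb Q$-vector space with basis the complete flags of $E$, the Steinberg module $\mathrm{St}(E)$ is spanned by the *apartments*
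$$[v_1,\dots,v_k]=\sum_{\tau\in S_k}\mathrm{sgn}(\tau)\,\big(\langle v_{\tau1}\rangle\subset\langle v_{\tau1},v_{\tau2}\rangle\subset\cdots\big)$$
attached to bases of $E$. We put $\mathrm{St}(0)=\mathbb Q$, and $[v_1,\dots,v_k]=0$ for dependent vectors. An apartment is alternating and depends only on the lines $\langle v_i\rangle$. For nonzero vectors $v_0,\dots,v_k$ we have
$$\sum_{i=0}^k(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_k]=0.\tag{1}$$
These relations present $\mathrm{St}(E)$ [LS, §3].

Let $E=\ell\oplus U$ with $\ell$ a line. Inserting $\ell$ as first entry gives a map $[\ell,\,\cdot\,]\colon\mathrm{St}(U)\to\mathrm{St}(E)$. There are two maps in the other direction:
$$\begin{aligned}
f_U[v_1,\dots,v_k]&=(-1)^{i-1}[v_1,\dots,\widehat{v_i},\dots,v_k]&&\text{if the $v_j$ with $j\ne i$ span }U,\\
g_{\ell,U}[v_1,\dots,v_k]&=(-1)^{i-1}[\bar v_1,\dots,\widehat{\bar v_i},\dots,\bar v_k]&&\text{if }v_i\in\ell.
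\end{aligned}$$
The bar denotes projection to $U$ along $\ell$, and each map is zero if there is no such $i$. They are well defined because, up to sign, they extract the flags through $U$ and through $\ell$ respectively.

For $A\in\mathrm{St}(E)$, a fixed nonzero vector $w$, and a fixed hyperplane $U_0$,
$$A=\sum_{U\not\ni w}[w,f_UA],\qquad A=\sum_{\ell\not\subset U_0}[\ell,g_{\ell,U_0}A].\tag{2}$$
The first formula is (1) with $v_0=w$. The second is clear for apartments with only one vector outside $U_0$, and these span $\mathrm{St}(E)$. Indeed, if $v_1,v_2\notin U_0$, take $0\neq u\in U_0\cap\langle v_1,v_2\rangle$. Then (1) gives $[v_1,v_2,\dots]=[u,v_2,\dots]+[v_1,u,\dots]$, which lowers the number of vectors outside $U_0$.

Put $r_{\ell,U}=f_U\otimes g_{\ell,U}\colon\mathrm{St}^2(E)\to\mathrm{St}^2(U)$. Applying (2) to the two factors in turn gives, for $\xi\in\mathrm{St}^2(E)$,
$$\xi=\sum_{U\not\ni w}\ \sum_{\ell\not\subset U}\big([w,\,\cdot\,]\otimes[\ell,\,\cdot\,]\big)\,r_{\ell,U}\,\xi.\tag{3}$$
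Only finitely many $r_{\ell,U}\xi$ are nonzero. For a line $\ell\subseteq V$, define an operator $r_\ell$ on $\bigoplus_{E\subseteq V}\mathrm{St}^2(E)$ as follows. On $\mathrm{St}^2(E)$ it is the sum of the $r_{\ell,U}$ over all $U$ with $E=\ell\oplus U$. In particular it is zero there if $\ell\not\subset E$.

Below, *generic* means outside a finite union of proper subspaces, which may depend on $\xi$.

**Lemma 1.** *Let $\xi\in\mathrm{St}^2(E)$, where $\dim E=k\ge1$.*

*(a) If $\xi\neq0$, then the rational number $r_{\ell_1}\cdots r_{\ell_k}\xi$ is nonzero for some lines $\ell_1,\dots,\ell_k$.*

*(b) For generic $w\in E$, $\xi$ is a linear combination of elements $\mathrm L[v]$ with $v_1+\dots+v_k=w$.*

*(c) For generic $w\in E$, $\xi$ is a linear combination of elements $\mathrm L[v]$ with $v_1=w$.*

*Proof.* The case $k=1$ is trivial. Let $k\geq 2$ and use induction.

(a) By (3), some $r_{\ell,U}\xi$ is nonzero, so some $r_{\ell_1}\cdots r_{\ell_{k-1}}$ does not kill it. This forces $U=\ell_1\oplus\dots\oplus\ell_{k-1}$, so the same operator kills all other components of $r_\ell\xi$. Take $\ell_k=\ell$.

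(b) By definition,
$$\mathrm L[v_1,\dots,v_k]=\big([v_1+\dots+v_k,\,\cdot\,]\otimes[v_1,\,\cdot\,]\big)\,\mathrm L[v_2,\dots,v_k].$$
For each of the finitely many pairs with $r_{\ell,U}\xi\ne0$, write $w=w_\ell+w_U$ with $w_\ell\in\ell$ and $w_U\in U$. If $w$ is generic, then $w_\ell\ne0$ and $w_U$ is generic in $U$. So $r_{\ell,U}\xi$ is a combination of elements $\mathrm L[v_2,\dots,v_k]$ with $v_2+\dots+v_k=w_U$. In (3), each of these contributes $\mathrm L[w_\ell,v_2,\dots,v_k]$.

(c) Exchanging the two tensor factors in (3) gives
$$\xi=\sum_{U\not\ni w}\ \sum_{\ell\not\subset U}\big([\ell,\,\cdot\,]\otimes[w,\,\cdot\,]\big)(g_{\ell,U}\otimes f_U)\,\xi .$$
By (b), for generic $w$ each $(g_{\ell,U}\otimes f_U)\xi$ is a combination of elements $\mathrm L[v_2,\dots,v_k]$ with $v_2+\dots+v_k=-w_U$. Then $w+v_2+\dots+v_k=w_\ell$ spans $\ell$, so each of these contributes $\mathrm L[w,v_2,\dots,v_k]$. ∎

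For linearly independent $v=(v_1,\dots,v_k)$ put
$$v^{(1)}=(v_2,\dots,v_k),\qquad v^{(i)}=(v_1,\dots,v_{i-2},\,v_{i-1}+v_i,\,v_{i+1},\dots,v_k)\quad(2\le i\le k).$$
Terms involving $v^{(k+1)}$ are always omitted. We use the same notation, multiplicatively, for tuples of monomials. Note that $v_i$ lies in the span of neither $v^{(i)}$ nor $v^{(i+1)}$.

Given a nonzero $h\in V^*$, call $v$ *normal* if $h(v_1)=\dots=h(v_{k-1})=0$ and $h(v_k)=1$. The empty tuple counts as normal. If $v$ is normal, so is every $v^{(i)}$.

**Lemma 2.** *We have*
$$r_\ell\,\mathrm L[v]=\sum_{i:\ v_i\in\ell}\big(\mathrm L[v^{(i)}]-\mathrm L[v^{(i+1)}]\big).\tag{4}$$
*For fixed $h$, the elements $\mathrm L[v]$ attached to the normal bases $v$ of $V$ are linearly independent.*

*Proof.* Omitting the $i$-th entry of the first apartment of $\mathrm L[v]$ gives the first apartment of $\mathrm L[v^{(i)}]$. Let $U_i$ be its span. The only $v_j$ outside $U_i$ are $v_i$ and, if $i\ge2$, $v_{i-1}$. Projection to $U_i$ along either one sends the other to $v_{i-1}+v_i$. Hence $r_{\langle v_i\rangle,U_i}\mathrm L[v]=\mathrm L[v^{(i)}]$ and $r_{\langle v_{i-1}\rangle,U_i}\mathrm L[v]=-\mathrm L[v^{(i)}]$. This proves (4).

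Now let $v$ be a normal basis, and let $\ell_1,\dots,\ell_d$ be lines not contained in $\ker h$. By (4), $r_{\ell_1}\cdots r_{\ell_d}\mathrm L[v]$ is $1$ if $v_i+\dots+v_d\in\ell_i$ for all $i$, and is $0$ otherwise. Since $h(v_i+\dots+v_d)=1$, these lines determine $v$. ∎

## 3. Formal polylogarithms

For a field $F$ of characteristic zero, $\mathcal H(F)$ is a connected graded commutative Hopf algebra over $\mathbb Q$, functorial in $F$. Its weight-one part is $F^\times_{\mathbb Q}=F^\times\otimes\mathbb Q$. We write $\log z$ for the class of $z$, and set $\log0=0$. Note that $\log\zeta=0$ for roots of unity $\zeta$. We use the following properties from [CMRR].

**(H1)** There are elements $I(z_0;z_1,\dots,z_n;z_{n+1})$ of weight $n$, for $z_i\in F$. They satisfy $I(a;b)=1$, $I(a;b;c)=\log(b-c)-\log(b-a)$, and Goncharov's formula
$$\Delta I(z_0;z_1,\dots,z_n;z_{n+1})=\sum_{0=i_0<\dots<i_{s+1}=n+1}I(z_0;z_{i_1},\dots,z_{i_s};z_{n+1})\otimes\prod_{p=0}^{s}I(z_{i_p};z_{i_p+1},\dots,z_{i_{p+1}-1};z_{i_{p+1}}).$$
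Writing $0^j$ for a string of $j$ zeros, one defines
$$\mathrm{Li}_{\mathbf n}(y_1,\dots,y_k)=(-1)^kI(0;z_1,0^{n_1-1},\dots,z_k,0^{n_k-1};z_{k+1}),\qquad z_1=1,\quad z_{i+1}=z_iy_i.\tag{5}$$

**(H2)** ([CMRR, Lemmas 24 and 26].) Integrals with the same endpoints multiply by the shuffle product. If $F$ contains the $N$-th roots of unity, then
$$I(z_0^N;z_1^N,\dots,z_n^N;z_{n+1}^N)=\sum_{\eta\in\mu_N^n}I(z_0;\eta_1z_1,\dots,\eta_nz_n;z_{n+1}).$$

**(H3)** The Lie coalgebra $\mathcal L(F)$ of indecomposables is spanned in weight $n$ by cyclically symmetric elements $\mathrm{Cor}(z_0,\dots,z_n)$. The image of $I(z_0;z_1,\dots,z_n;z_{n+1})$ is $\mathrm{Cor}(z_1,\dots,z_{n+1})-\mathrm{Cor}(z_0,\dots,z_n)$. For $n\ge2$, these elements are invariant under $z\mapsto az+b$ with $a\neq0$, and $\mathrm{Cor}(z,0,\dots,0)=0$. The cobracket of $\mathrm{Cor}(0,1,z)$ is $\log z\wedge\log(1-z)$.

**(H4)** ([CMRR, §§2.2–2.3, Corollary 11].) Specialization at $t=0$ is a retraction of Lie coalgebras $\mathcal L(F(t))\to\mathcal L(F)$. It sends $\mathrm{Cor}(z_0,\dots,z_n)$ to $\mathrm{Cor}(z_0(0),\dots,z_n(0))$ whenever these values are finite and not all equal. An element of weight at least $2$ with zero cobracket is constant, that is, equal to its specialization. This is the principle on which the definition of $\mathcal L$ is built.

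Let $D\colon\mathcal H_n\to\mathcal H_{n-1}\otimes F^\times_{\mathbb Q}$ be the $(n-1,1)$-component of $\Delta$. By (H1),
$$D\,I(z_0;z_1,\dots,z_n;z_{n+1})=\sum_{j=1}^nI(z_0;\dots,\widehat{z_j},\dots;z_{n+1})\otimes\big(\log(z_j-z_{j+1})-\log(z_j-z_{j-1})\big).\tag{6}$$
Every homomorphism $\alpha\colon F^\times\to\mathbb Q$ gives a derivation $(1\otimes\alpha)D$ of $\mathcal H(F)$ that lowers the weight by one. If $\alpha$ is given only on a subgroup of $F^\times$, we extend it arbitrarily.

Iterating $D$ gives the *symbol* $\mathcal S\colon\mathcal H_n(F)\to(F^\times_{\mathbb Q})^{\otimes n}$, which takes products to shuffle products.

Symbols are *integrable*: they are killed by applying the map $\log f\otimes\log g\mapsto\{f,g\}\in K_2^M(F)_{\mathbb Q}$ in any two adjacent slots. By coassociativity it suffices to check this in weight two. The map is antisymmetric, so it sees only the cobracket, and $\{z,1-z\}=0$.

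Call a sequence *separated* if its nonzero entries are monomials with distinct exponents. Let $\mathcal A_N\subset\mathcal H(K_N)$ be the algebra generated by the integrals $I(z_0;\dots;z_{n+1})$ of separated sequences in $K_N$. It contains every toric polylogarithm with arguments in $K_N$.

**Lemma 3.** *The symbol is injective on $\mathcal A_N$.*

*Proof.* Subsequences of separated sequences are separated, so $\Delta\mathcal A_N\subset\mathcal A_N\otimes\mathcal A_N$. Suppose that $a\ne0$ is a homogeneous element of $\mathcal A_N$ of least weight $n$ with $\mathcal S(a)=0$. Then $n\ge2$. Since $\mathcal S(a)=(\mathcal S\otimes\mathcal S)\Delta_{i,n-i}(a)$ for $0<i<n$, minimality shows that $a$ is primitive.

In a connected graded commutative Hopf algebra over $\mathbb Q$, the primitives inject into the indecomposables [MM]. So the image of $a$ in $\mathcal L(K_N)$ is nonzero, and it has zero cobracket. By (H4), it is unchanged by specializing the variables $x_i^{1/N}$ to $0$ one after another.

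However, this process kills the correlator of any separated sequence in weight $n\ge2$. The correlator of the zero sequence already vanishes. For any other sequence, at each step divide all entries by the lowest power of the variable that occurs, and then set the variable to $0$. The new sequence is separated and not identically zero, so its entries are not all equal and (H4) applies. At the end only one nonzero entry is left, and the correlator vanishes by (H3). The image of $a$ is a combination of such correlators, a contradiction. ∎

In particular, $\mathcal A_N$ embeds in $\mathcal H(K)$. So our $\mathcal H(T)$ agrees with the direct limit over isogenies used in [CRR], and identities in it can be checked on symbols.

**Lemma 4.** *Let $y_1,\dots,y_k$ be independent monomials. Then (5) holds with any monomial $z_1$ in place of $1$, and*
$$\begin{aligned}
D\,\mathrm{Li}_{\mathbf n}(y)={}&\sum_{i:\ n_i>1}\mathrm{Li}_{\mathbf n-1_i}(y)\otimes\log y_i\\
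&+\sum_{i:\ n_i=1}\Big(\mathrm{Li}_{\mathbf n\setminus i}(y^{(i)})\otimes\mathrm{Li}_1(y_i)-\mathrm{Li}_{\mathbf n\setminus i}(y^{(i+1)})\otimes\mathrm{Li}_1(y_i^{-1})\Big).
\end{aligned}\tag{7}$$
*Here $\mathbf n-1_i$ lowers $n_i$ by one, $\mathbf n\setminus i$ deletes $n_i$, and $\mathrm{Li}_1(z)=-\log(1-z)$. If $\mathbf n$ has weight $n$, then*
$$\sum_{\eta\in\mu_N^k}\mathrm{Li}_{\mathbf n}(\eta_1y_1,\dots,\eta_ky_k)=N^{k-n}\,\mathrm{Li}_{\mathbf n}(y_1^N,\dots,y_k^N).\tag{8}$$

*Proof.* Apply (6) to the right side of (5), with $z_1$ any monomial. If $n_i>1$, the deletions of zeros in the $i$-th block have total right factor $\log z_{i+1}-\log z_i=\log y_i$.

The deletion of $z_i$ has right factor $\log(1-z_+/z_i)-\log(1-z_-/z_i)$, where $z_-$ and $z_+$ are its left and right neighbours. The first term is $-\mathrm{Li}_1(y_i)$ if $n_i=1$, and is zero otherwise. The second term, with its sign, is $\mathrm{Li}_1(y_{i-1}^{-1})$ if $i\geq2$ and $n_{i-1}=1$, and is zero otherwise. After this deletion, the ratios of consecutive nonzero entries form the tuple $y^{(i)}$.

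By induction on the weight, the left factors are therefore the polylogarithms shown in (7), whatever $z_1$ is. So the symbol of the right side of (5) does not depend on $z_1$, and by Lemma 3 neither does the element itself. Formula (8) follows from this and (H2). ∎

## 4. Construction of ST

**Proposition 5.** *There is a linear map $\sigma$ from the span of the toric polylogarithms of weight $n$ to $\mathrm{St}^2(V)\otimes\mathrm{Sym}^{n-d}V$ such that*
$$\sigma\,\mathrm{Li}_{\mathbf n}(\zeta_1x^{v_1},\dots,\zeta_kx^{v_k})=\begin{cases}\mathrm L[v]\otimes v^{[\mathbf n]}&\text{if $k=d$ and all $\zeta_i=1$,}\\0&\text{otherwise.}\end{cases}\tag{9}$$
*It vanishes on every element of this span that lies in $J$.*

*Proof.* For a line $\ell\subset V$, let $u$ generate $\ell\cap\frac1N\mathbb Z^d$, and consider the order of vanishing of elements of $K_N^\times$ along the subtorus $x^u=1$. These valuations are compatible as $N$ varies, because isogenies are unramified. Let $\rho_\ell$ be the derivation of $\mathcal H(K)$ attached to minus this valuation. It kills $R$. For $v\ne0$, the number $\rho_\ell\,\mathrm{Li}_1(\zeta x^v)$ is $1$ if $\zeta=1$ and $v\in\ell$, and is $0$ otherwise.

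For $y_i=\zeta_ix^{v_i}$, formula (7) gives
$$\rho_\ell\,\mathrm{Li}_{\mathbf n}(y)=\sum_{i:\ n_i=1,\ \zeta_i=1,\ v_i\in\ell}\big(\mathrm{Li}_{\mathbf n\setminus i}(y^{(i)})-\mathrm{Li}_{\mathbf n\setminus i}(y^{(i+1)})\big).$$
This operation lowers the depth by one. It never removes an index $n_j>1$ or a root of unity $\zeta_j\ne1$. So $\rho=\rho_{\ell_1}\cdots\rho_{\ell_d}$ kills every toric polylogarithm except those of the form $\mathrm{Li}_{1,\dots,1}(x^{v_1},\dots,x^{v_d})$. By comparison with (4), it sends the latter to $r_{\ell_1}\cdots r_{\ell_d}\mathrm L[v]\in\mathbb Q$.

For $\lambda\in V^*$, let $\partial$ be the derivation attached to $x^v\mapsto\lambda(v)$. By (7),
$$\partial\,\mathrm{Li}_{\mathbf n}(y)=\sum_{i:\ n_i>1}\lambda(v_i)\,\mathrm{Li}_{\mathbf n-1_i}(y)+(\text{toric polylogarithms of lower depth}).$$
Let $\varepsilon$ be the projection to weight zero, and put
$$\phi=\varepsilon\circ e^{-\partial}\circ\rho\circ e^{\partial}\colon\ \mathcal H(K)\to\mathbb Q .$$
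By the formulas for $\rho$ and $\partial$,
$$\phi\big(\mathrm{Li}_{\mathbf n}(x^{v_1},\dots,x^{v_d})\big)=r_{\ell_1}\cdots r_{\ell_d}\mathrm L[v]\cdot\prod_i\frac{\lambda(v_i)^{n_i-1}}{(n_i-1)!},$$
and $\phi$ vanishes on all other toric polylogarithms. Thus $\phi$ is obtained by applying the functional $r_{\ell_1}\cdots r_{\ell_d}\otimes\mathrm{ev}_\lambda$ to the right side of (9).

Moreover, $\phi$ kills $J$. Indeed, $e^\partial$ is an algebra automorphism that preserves $R$, and $\rho$ is $R$-linear. Hence $e^{-\partial}\rho\,e^\partial$ is $R$-linear, while $\varepsilon(\log x_i)=0$.

By Lemma 1(a), the functionals $r_{\ell_1}\cdots r_{\ell_d}\otimes\mathrm{ev}_\lambda$ separate the points of $\mathrm{St}^2(V)\otimes\mathrm{Sym}^{n-d}V$. So if a combination of toric polylogarithms lies in $J$, and in particular if it is zero, then the corresponding combination of the right sides of (9) is zero. ∎

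## 5. Integration along a one-parameter subgroup

Fix a nonzero $h\in V^*$, and write $h(\zeta x^v)=h(v)$. Call a toric polylogarithm $\mathrm{Li}_{\mathbf n}(y)$

- *transversal* if $h(y_iy_{i+1}\cdots y_j)$ is a nonzero integer for all $i\le j$;
- *normal* if the exponents of $y$ form a normal tuple.

The constant $1$ is both. Each class is closed under passing to the left factors in (7). The following statement is the key to injectivity.

**Proposition 6.** *Every transversal polylogarithm is an $R$-linear combination of normal ones.*

Choose a monomial $t$ with $h(t)=1$, and put $F=\overline{\mathbb Q}(x^u:u\in\ker h)$. Then $F(t)\subset K$ is a rational function field over $F$. For $c\in F$, let $\partial_c$ be the derivation attached to $\mathrm{ord}_{t=c}$. Let $X_0=\{\log x^u:u\in\ker h\}$, and let $R_0\subset R$ be the algebra that it generates. Every $\partial_c$ kills $R_0$.

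If $y$ is a monomial with $h(y)=m\in\mathbb Z\setminus\{0\}$, then all zeros of the rational function $1-y\in F(t)$ lie in $F$. They are the monomials $c$ with $y=(t/c)^m$.

Let $\mathcal B$ be the $R$-span of the transversal and the normal polylogarithms. Its elements come from $\mathcal H(F(t))$. By (7), their symbols have all entries in
$$F^\times_{\mathbb Q}\oplus\bigoplus_{c\in F}\mathbb Q\log(t-c).$$
We first determine the constants of integration.

**Lemma 7.** *If $b\in\mathcal B$ and $\partial_cb=0$ for all $c\in F$, then $b\in R_0$.*

*Proof.* We may assume that $b$ is homogeneous of positive weight. The hypothesis says that the last slot of $\mathcal S(b)$ lies in $F^\times_{\mathbb Q}$.

Suppose that slot $i+1$ lies in $F^\times_{\mathbb Q}$. The tame symbol at $t=c$ is a homomorphism $K_2^M(F(t))\to F^\times$ that sends $\{f,g\}$ to $g^{\mathrm{ord}_cf}$ when $g\in F^\times$. So integrability in slots $i,i+1$ shows that $\mathrm{ord}_c$, applied in slot $i$, kills $\mathcal S(b)$ for every $c$. Hence slot $i$ lies in $F^\times_{\mathbb Q}$ too. By descending induction, all slots do.

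Let $\pi\colon F(t)^\times\to F^\times$ take the leading coefficient of the Laurent expansion at $t=0$, and apply it in every slot. We have just shown that $\pi\mathcal S(b)=\mathcal S(b)$. On the other hand, $\pi\mathcal S$ is multiplicative, and it maps the generators of $\mathcal B$ into the shuffle algebra on $X_0$:

- The symbols of the $\log x_i$ and of transversal polylogarithms involve only monomials and elements $1-y$ with $h(y)\ne0$. The leading coefficients of these are monomials in $F$.
- By (7), every term in the symbol of a normal polylogarithm of positive depth begins with some $\mathrm{Li}_1(y)$ with $h(y)=1$. Since $\pi(1-y)=1$, this symbol is sent to zero.

Therefore all slots of $\mathcal S(b)$ lie in $X_0$. The map $\Lambda^2X_0\to K_2^M(F(t))_{\mathbb Q}$ is injective, as one sees by applying $d\log\wedge\, d\log$. So integrability says that $\mathcal S(b)$ is a symmetric tensor. It is thus the symbol of an element of $R_0$, and Lemma 3 finishes the proof. ∎

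*Proof of Proposition 6.* For a word $\mathbf c=(c_1,\dots,c_s)$ in $F$, put
$$I_{\mathbf c}=I(0;c_1,\dots,c_s;t),\qquad\partial_{\mathbf c}=\partial_{c_1}\cdots\partial_{c_s}.$$
By (6), $\partial_{c'}I_{\mathbf c c}$ equals $I_{\mathbf c}$ if $c'=c$, and is zero otherwise. Call $\mathbf c$ *admissible* if the elements $t/c_j$, for those $j$ with $c_j\ne0$, are independent monomials.

*Step 1. If $\mathbf c$ is admissible, then $I_{\mathbf c}$ is an $R$-linear combination of normal polylogarithms.*

Suppose that $c_1\ne0$, and let $z_1,\dots,z_k$ be the nonzero letters. By Lemma 4,
$$I_{\mathbf c}=\pm\mathrm{Li}_{\mathbf n}(z_2/z_1,\dots,z_k/z_{k-1},t/z_k)$$
for some $\mathbf n$, and this is normal. Now suppose that $\mathbf c=0\mathbf c'$ has $j\ge1$ leading zeros. Since $\log t=I(0;0;t)$, the shuffle product writes $\log t\cdot I_{\mathbf c'}$ as $jI_{\mathbf c}$ plus integrals of admissible words with $j-1$ leading zeros. Induction on $j$ proves the claim.

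*Step 2. If $a$ is a transversal polylogarithm and $\partial_{\mathbf c}a\ne0$, then $\mathbf c$ is admissible.*

There is a chain $a=a_s,a_{s-1},\dots,a_0$ of transversal polylogarithms in which $a_{j-1}$ occurs in the expression for $\partial_{c_j}a_j$ given by (7). Let $E_j$ be the span of the exponents of the arguments of $a_j$, so that $E_0\subseteq\dots\subseteq E_s$.

Suppose that $c_j\ne0$, and let $y$ be the tuple of arguments of $a_j$. Then $c_j$ is a zero of some $1-y_i$, and $a_{j-1}$ has arguments $y^{(i)}$ or $y^{(i+1)}$. So $t/c_j$ is a monomial and $y_i$ is a nonzero power of it. Its exponent therefore lies in $E_j$ but not in $E_{j-1}$. This proves independence.

*Step 3. Every homogeneous $\mathbb Q$-linear combination $a$ of transversal polylogarithms is an $R_0$-linear combination of integrals $I_{\mathbf c}$ with $\partial_{\mathbf c}a\ne0$.*

Use induction on the weight; weight zero and $a=0$ are trivial. Only finitely many $\partial_ca$ are nonzero, and each is again a combination of transversal polylogarithms. So
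$$\partial_ca=\sum_{\mathbf c}q_{\mathbf cc}\,I_{\mathbf c},\qquad q_{\mathbf cc}\in R_0,$$
where the sum is over words with $\partial_{\mathbf cc}a\ne0$. Put
$$b=a-\sum_{c,\,\mathbf c}q_{\mathbf cc}\,I_{\mathbf cc}.$$
By Steps 1 and 2, $b\in\mathcal B$. By construction, $\partial_cb=0$ for all $c$. Lemma 7 gives $b\in R_0$, and we take $b$ as the coefficient of $I_\emptyset=1$.

The three steps together prove the proposition. ∎

## 6. Proof of the theorems

Let $\mathcal M$ be the $R$-span of the toric polylogarithms, and put $J_0=\sum_i\log x_i\cdot\mathcal M\subset J$.

Proposition 6 produces individual polylogarithms, and we turn them back into pushforwards by averaging. The group $\Gamma=\mathrm{Hom}(V/\mathbb Z^d,\mu_\infty)$ acts on $K$ by $x^v\mapsto\gamma(v)x^v$. It acts on $\mathcal M$ with finite orbits; let $\mathrm{Av}$ denote the average over the orbit. Let $\theta_N$ be the $\overline{\mathbb Q}$-automorphism $x^v\mapsto x^{v/N}$ of $K$, and put
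$$\Pi_N=\mathrm{Av}\circ\theta_N .$$
This operator preserves $J_0$, because $\Gamma$ fixes each $\log x_i$ and $\theta_N$ rescales it.

**Lemma 8.** *(a) $\Pi_N$ acts on $\mathcal P_n$ as multiplication by $N^{-n}$.*

*(b) Let $a=\mathrm{Li}_{\mathbf n}(\zeta_1x^{v_1},\dots,\zeta_kx^{v_k})$ be a toric polylogarithm, and extend its exponents to a basis $v$ of $V$. For all sufficiently divisible $N$, the basis $v/N$ is fine and $\Pi_Na$ is a rational multiple of $P_{\mathbf n}(v/N)$.*

*Proof.* Let $\Lambda$ be the lattice spanned by a basis $v$. If $v$ is fine, every character of $\Lambda/\mathbb Z^d$ extends to an element of $\Gamma$. So each summand of $P_{\mathbf n}(v)$ has average $P_{\mathbf n}(v)/[\Lambda:\mathbb Z^d]$.

(a) The map $\theta_N$ sends the summand of $P_{\mathbf n}(v)$ indexed by $\chi$ to the summand of $P_{\mathbf n}(v/N)$ indexed by $u\mapsto\chi(Nu)$. Hence
$$\Pi_NP_{\mathbf n}(v)=[\Lambda:\mathbb Z^d]\ \mathrm{Av}\,\mathrm{Li}_{\mathbf n}(x^{v_1/N},\dots,x^{v_k/N}).$$
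Average first over the characters that are trivial on $\Lambda$. They multiply the $k$ arguments by arbitrary $N$-th roots of unity. By (8), this first average is $N^{-n}\mathrm{Li}_{\mathbf n}(x^{v_1},\dots,x^{v_k})$. The claim follows.

(b) Put $\zeta_i=1$ for $i>k$, and choose $M$ with $\zeta_i^M=1$ for all $i$. For sufficiently divisible $N$ we have $\mathbb Z^d\subset\frac MN\Lambda$. Then $v_i/N\mapsto\zeta_i$ defines a character of $\frac1N\Lambda/\mathbb Z^d$, so $\theta_Na$ is a summand of $P_{\mathbf n}(v/N)$. ∎

### Proof of Theorem A

*Existence and uniqueness.* Let $\mathbf n$ have depth $d$. By (9), only the trivial character contributes to $\sigma P_{\mathbf n}(v)$, so
$$\sigma P_{\mathbf n}(v)=\mathrm L[v]\otimes v^{[\mathbf n]}.\tag{10}$$
By Proposition 5, $\sigma$ kills $\mathcal P_n^{<d}$ and $J\cap\mathcal P_n$. It therefore induces a map $\mathrm{ST}$ on $\mathrm{gr}_d\,\mathbb L_n(T)$, with the required value on $\mathrm{Li}_{\mathbf n}(x_1,\dots,x_d)=P_{\mathbf n}(e)$.

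By (10), $\mathrm{ST}$ commutes with $B^{-1}$ for every nonsingular integer matrix $B$, and these elements generate $\mathrm{GL}(V)$. Every fine basis has the form $B^{-1}e$, which gives uniqueness.

*Surjectivity.* Let $\xi\in\mathrm{St}^2(V)$. By Lemma 1(c), for generic $w$ the tensor $\xi\otimes w^{n-d}$ is a combination of tensors $\mathrm L[v]\otimes v_1^{n-d}$. Choose $N$ so that $v/N$ is fine. Since $\mathrm L[v/N]=\mathrm L[v]$, such a tensor is a multiple of $\sigma P_{n-d+1,1,\dots,1}(v/N)$. Generic vectors are Zariski dense, so their powers $w^{n-d}$ span $\mathrm{Sym}^{n-d}V$. Thus
$$\mathrm{St}^2(V)\otimes\mathrm{Sym}^{n-d}V=\mathrm{span}\{\sigma P_{n-d+1,1,\dots,1}(v):v\text{ fine}\}.\tag{11}$$

*Injectivity.* We prove the slightly stronger statement
$$a\in\mathcal P_n\ \text{ and }\ \sigma(a)=0\quad\Longrightarrow\quad a\in\mathcal P_n^{<d}+J_0.\tag{12}$$
Write $a$ as a finite combination of toric polylogarithms. Choose a nonzero $h\in V^*$ that vanishes on none of the finitely many sums $v_i+\dots+v_j$ of consecutive exponents that occur. Rescale $h$ so that these values are integers. Then all the polylogarithms involved are transversal.

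By Proposition 6, $a$ is congruent modulo $J_0$ to a $\mathbb Q$-linear combination of normal polylogarithms of weight $n$. Apply $N^n\Pi_N$ with $N$ sufficiently divisible. By Lemma 8,
$$a\equiv\sum_{v,\,\mathbf n}c_{v,\mathbf n}\,P_{\mathbf n}(v/N)\pmod{\mathcal P_n^{<d}+J_0},$$
where $c_{v,\mathbf n}\in\mathbb Q$, $v$ runs over distinct normal bases, and $\mathbf n$ runs over indices of weight $n$ and depth $d$. Applying $\sigma$ gives
$$0=\sum_v\mathrm L[v]\otimes\sum_{\mathbf n}c_{v,\mathbf n}\,(v/N)^{[\mathbf n]}.$$
The $\mathrm L[v]$ are linearly independent by Lemma 2. For each $v$, the elements $(v/N)^{[\mathbf n]}$ form a basis of $\mathrm{Sym}^{n-d}V$. So all $c_{v,\mathbf n}$ vanish, which proves (12). ∎

Together with (11), this also shows that $\mathrm{Li}_{n-d+1,1,\dots,1}(x_1,\dots,x_d)$ generates $\mathrm{gr}_d\,\mathbb L_n(T)$ as a $\mathrm{GL}(V)$-module.

### Proof of Theorem B

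We use induction on weight plus depth, for tori of all dimensions at once. Depth zero is trivial.

Given independent monomials $\zeta_ix^{v_i}$ for $1\le i\le k$, choose a character $\chi\colon\mathbb Q^k\to\mu_\infty$ with $\chi(e_i)=\zeta_i$. The substitution $x^u\mapsto\chi(u)x^{u_1v_1+\dots+u_kv_k}$ embeds the field $K$ in $k$ variables into the field $K$ in $d$ variables. It preserves independence of monomials and sends logarithms of coordinates into $R$. So it suffices to treat $\mathrm{Li}_{\mathbf n}(x_1,\dots,x_d)$, with $k=d$.

By (11) and (12), there are rational numbers $c_j$ and fine bases $v^j$ such that
$$\mathrm{Li}_{\mathbf n}(x_1,\dots,x_d)-\sum_jc_j\,P_{n-d+1,1,\dots,1}(v^j)\in\mathcal P_n^{<d}+J_0 .$$
An element of weight $n$ in $\mathcal P_n^{<d}+J_0$ is an $R$-linear combination of toric polylogarithms of two kinds: those of weight $n$ and depth less than $d$, and those of weight less than $n$ and depth at most $d$. The induction hypothesis applies to both. ∎

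To recover the formulation in [CRR, §7.4], replace each $\log x_i$ by $\mathrm{Li}_1(x_i^{-1})-\mathrm{Li}_1(x_i)$. The resulting identity has finitely many terms, so by Lemma 3 it holds in $\mathcal H(K_N)$ for some $N$. Then rename $x_i^{1/N}$ as $x_i$.
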